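\documentclass[10pt,a4paper]{amsart}
\usepackage[left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cV}{\mathcal V}
\newcommand{\cD}{\mathcal D}
\newcommand{\pw}[1]{^{\langle #1\rangle}}
\DeclareMathOperator{\dv}{div}
\allowdisplaybreaks

\begin{document}
\title[Existence, comparison principle and non-uniqueness]{Existence, comparison principle and non-uniqueness for fully nonlinear anisotropic evolution equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the Cauchy--Dirichlet problem for a class of fully nonlinear anisotropic evolution equations for all exponents $m_j>0$, $p_j>1$, with no closeness assumption. The solution is unique if the lateral data are bounded away from zero. For zero lateral data uniqueness fails, for suitable measurable coefficients, as soon as $N\ge2$ and $m_j>p_j'$ for one $j$. A comparison principle without positivity shows that this threshold is sharp for equal exponents and for the anisotropic porous medium equation.
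\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
We study non-negative solutions to the Cauchy--Dirichlet problem for
\begin{equation}\label{eq}
\partial_tu-\sum_{j=1}^N\partial_j\big(a_j(x,t,u)|\partial_ju^{m_j}|^{p_j-2}\partial_ju^{m_j}\big)=f\quad\text{in }\Omega_T:=\Omega\times(0,T),
\end{equation}
where $\Omega\subset\R^N$ is bounded and open, $p_j>1$ and $m_j>0$. We put $m:=\min_jm_j$ and $1/\bar p:=\frac1N\sum_j1/p_j$. The coefficients are measurable and satisfy
\begin{equation}\label{coef}
\Lambda^{-1}\le a_j(x,t,u)\le\Lambda,\qquad |a_j(x,t,u)-a_j(x,t,v)|\le\Lambda|u-v|.
\end{equation}
The initial values $u_0$, the lateral values $g$ and the source $f$ are non-negative, and
\begin{equation}\label{data}
u_0\in L^\infty(\Omega),\qquad g\in L^\infty(\Omega_T),\qquad f\in L^\sigma(\Omega_T),\quad\sigma>1+N/\bar p .
\end{equation}
The regularity of $g$ is measured by the condition
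\begin{equation*}\tag{$G_\beta$}
\partial_jg^\beta\in L^{p_j}(\Omega_T)\ \text{ for all }j,\qquad\partial_tg^\beta\in L^2(\Omega_T),
\end{equation*}
which becomes weaker as $\beta>0$ increases.

Nastasi, Pe\~na Ayala and Vestberg \cite{NPV} proved existence under the assumptions
\begin{equation}\label{old}
m\ge1,\qquad m_j<p_j'm,\qquad f\in L^{\sigma\bar p'}(\Omega_T),\qquad (G_1),\qquad g\ge\varepsilon_0>0\ \text{ or }\ g\equiv0 .
\end{equation}
They obtained uniqueness when $g\ge\varepsilon_0$, which leaves the case $g\equiv0$ undecided. We prove existence for all exponents, assuming only \eqref{data} and $(G_m)$. Uniqueness for $g\ge\varepsilon_0$ also extends to all exponents.

It is then natural to expect that the problem is always uniquely solvable. This is false. If $N\ge2$ and $m_j>p_j'$ for some $j$, there are coefficients $a_j(x,t)$ for which the problem with $u_0=0$ and $g=0$ has two solutions. This happens within the range \eqref{old}, for instance for the porous medium equation $\partial_tu=\sum_j\partial_j(a_j(x,t)\partial_ju^3)+f$. In the other direction, we prove a comparison principle without any positivity assumption under an explicit condition on the exponents. In several families of equations this condition is exactly $\max_jm_j/p_j'<1$.

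We recall some earlier work. For $m_j\equiv m$, existence under general structure conditions is due to Vestberg \cite{Ve}. Otto \cite{Ot} proved comparison for doubly nonlinear equations by doubling the time variable, and \cite{Ve} contains an anisotropic version. That method treats vector fields which do not depend on time. B\"ogelein and Strunk \cite{BS} allow time-dependent lateral data if the supersolution is bounded away from zero on the lateral boundary. For Trudinger's equation with constant coefficients, Anttila, Lindqvist and Parviainen \cite{ALP} and Anttila and Parviainen \cite{AP} recently proved uniqueness of signed solutions with $C^2$ and suitably H\"older continuous boundary values, respectively. We know of no earlier counterexample to uniqueness for \eqref{eq}.

Several of our tools are borrowed. We follow \cite{NPV} in approximating from above by positive solutions, and \cite{BS,NPV} in the proof of comparison under positivity. The convergence of the gradients is obtained in the manner of Boccardo and Murat \cite{BM}. Convex functionals of two solutions were used for uniqueness by Gajewski \cite{Ga}; ours is $\int(u^\theta-v^\theta)_+^q\,dx$. The counterexample uses the fact, studied by Akagi and Oka \cite{AO}, that space-time homogenization at the critical scaling produces coefficients which depend on the solution. We make this dependence so strong that a larger solution loses less mass through the boundary. There we also use a Heaviside approximation of variable width, a device which appears in \cite{AP}.

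Section \ref{s:set} contains the definitions and the results. In Section \ref{s:pre} we collect tools and prove comparison under positivity. Existence is proved in Section \ref{s:ex}, comparison without positivity in Section \ref{s:comp}, and non-uniqueness in Section \ref{s:non}.

\section{Setting and main results}\label{s:set}
We write $u\vee v=\max\{u,v\}$, $s\pw r=|s|^{r-1}s$, $\Sigma=\partial\Omega\times(0,T)$ and
\[
\gamma_j:=m_j(p_j-1),\qquad A_j[u]:=a_j(x,t,u)(\partial_ju^{m_j})\pw{p_j-1}.
\]
Let $W$ be the Banach space of all $w\in L^1(\Omega_T)$ with $\partial_jw\in L^{p_j}(\Omega_T)$ for every $j$, and let $W_0$ be the closure of $C_0^\infty(\Omega_T)$ in $W$. These are the parabolic spaces of \cite{NPV}. We often use that
\begin{equation}\label{ideal}
w\in W_0,\quad z\in W,\quad |z|\le C|w|\qquad\Longrightarrow\qquad z\in W_0 .
\end{equation}
Indeed, if $C_0^\infty\ni w_n\to w$, the compactly supported functions $\min\{z_\pm,C|w_n|\}$ converge to $z_\pm$ in $W$.

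Let $\cV$ be the set of non-negative $u\in L^\infty(\Omega_T)\cap C([0,T];L^1(\Omega))$ with $\partial_ju^{m_j}\in L^{p_j}(\Omega_T)$ for all $j$. By the chain rule, $u\vee\kappa\in W$ for $u\in\cV$ and $\kappa>0$. This defines $\nabla u$ on $\{u>0\}$. On $\{u=0\}$ we have $A[u]=0$ a.e., and we set $\nabla u=0$ there.

\begin{defin}
A function $u\in\cV$ is a \emph{subsolution} (\emph{supersolution}, \emph{solution}) with right-hand side $f\in L^1(\Omega_T)$ if $\partial_tu-\dv A[u]\le f$ ($\ge f$, $=f$) in the sense of distributions. We say that $u\le v$ on $\Sigma$ if $(u\vee\kappa-v\vee\kappa)_+\in W_0$ for every $\kappa>0$. A \emph{solution to the Cauchy--Dirichlet problem} is a solution with $u(0)=u_0$ and $u\le g\le u$ on $\Sigma$.
\end{defin}

If $u^\beta,v^\beta\in W$ for some $\beta>0$, then \eqref{ideal} and the limit $\kappa\to0$ show that $u\le v$ on $\Sigma$ if and only if $(u^\beta-v^\beta)_+\in W_0$. So our boundary condition agrees with that of \cite{NPV} whenever $u^m\in W$. The truncation is needed in general: for $a_j\equiv1$ the stationary solution $u=x_j^{1/m_j}$ in $(0,1)^N$ has $\partial_ju^m\notin L^{p_j}$ if $m_j\ge p_j'm$. For $0<\beta\le m$ we put
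\[
\cE_\beta(u):=\sum_{j=1}^N\iint_{\{u>0\}}u^{\beta-m_j}|\partial_ju^{m_j}|^{p_j}\,dx\,dt,
\]
which is comparable to $\iint u^{\beta-1}A[u]\cdot\nabla u$.

\subsection{Existence}
\begin{theo}\label{t:ex}
Let $m_j>0$ and $p_j>1$ be arbitrary, and assume \eqref{coef}, \eqref{data} and $(G_m)$. Then the Cauchy--Dirichlet problem has a solution $\overline u$, and $u\le\overline u$ for every other solution $u$. If $(G_\beta)$ holds for some $\beta\in(0,m]$, then $\cE_\beta(u)<\infty$ for every solution $u$.
\end{theo}

\begin{rem}\label{r:old}
This contains \cite[Theorem 2.5]{NPV}. Under \eqref{old}, $(G_\beta)$ holds for every $\beta>0$, and we may take $\beta\le\min_j(mp_j-\gamma_j)$. Then $u^{(m-m_j)p_j}\le Cu^{\beta-m_j}$. Hence every solution satisfies $u^m\in W$ and $u^m-g^m\in W_0$.
\end{rem}

\subsection{Comparison principle}
In the next two theorems $u$ is a subsolution with right-hand side $f_u$, $v$ is a supersolution with right-hand side $f_v$, and $u\le v$ on $\Sigma$.

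\begin{theo}\label{t:pos}
Let the exponents be arbitrary, and let $v\ge\varepsilon$ on $\Sigma$ for some $\varepsilon>0$. Then for $0\le t_1<t_2\le T$,
\[
\Big[\int_\Omega(u-v)_+\,dx\Big]_{t_1}^{t_2}\le\int_{t_1}^{t_2}\!\!\int_\Omega\chi_{\{v<u\}\cup\{v=0\}}\big(f_u\chi_{\{u>0\}}-f_v\big)\,dx\,dt .
\]
In particular, $u\le v$ if $u(0)\le v(0)$ and $0\le f_u\le f_v$.
\end{theo}

\begin{theo}\label{t:comp}
Let $a_j=a_j(x,t)$, and suppose that
\begin{equation}\label{star}
\max_j\frac{|\gamma_j-1|}{p_j}+\max_j\frac{|\gamma_j-p_j+1|}{p_j}<1 .
\end{equation}
Then there is $\beta_*\in(0,m]$, depending only on the exponents, with the following property. If $\cE_{\beta_*}(u)$ and $\cE_{\beta_*}(v)$ are finite, $u(0)\le v(0)$ and $0\le f_u\le f_v$, then $u\le v$.

If $p_j\equiv p$ and $m_j\equiv m\le1$, one can take $\beta_*=m$, so that the energy condition holds automatically.
\end{theo}

Condition \eqref{star} holds for arbitrary $p_j$ in the Trudinger case $\gamma_j\equiv1$.

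\subsection{Uniqueness and non-uniqueness}
The three theorems above immediately give the following.

\begin{cor}\label{c:un}
The solution in Theorem \ref{t:ex} is unique if $g\ge\varepsilon>0$. It is also unique if $a_j=a_j(x,t)$ and \eqref{star} and $(G_{\beta_*})$ hold. The condition $(G_{\beta_*})$ is satisfied by $g\equiv0$.
\end{cor}

\begin{theo}\label{t:non}
Let $N\ge2$, $\Omega=(0,1)^N$ and $T>0$, and suppose that $m_j>p_j'$ for some $j$. Then there are coefficients $a_j=a_j(x,t)$ satisfying \eqref{coef} for some $\Lambda$, and a bounded $f=f(x)\ge0$, such that the Cauchy--Dirichlet problem with $u_0=0$ and $g=0$ has two different solutions.
\end{theo}

If in addition $m\ge1$ and $m_j<p_j'm$ for all $j$, both are solutions in the sense of \cite{NPV}, by Remark \ref{r:old}. So the positivity assumption cannot be removed from \cite[Theorems 2.7 and 2.8]{NPV}.

\begin{cor}
Let $N\ge2$, $g\equiv0$ and $p_j\equiv p$. Suppose that $p=2$, or that $m_j\equiv m$, or that $m\ge\max\{1,1/(p-1)\}$. Then uniqueness holds for all domains, data and coefficients $a_j(x,t)$ if $\max_jm_j<p'$. It fails for some of them if $\max_jm_j>p'$.
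\end{cor}

\begin{proof}
In each of the three cases \eqref{star} is equivalent to $\max_j\gamma_j<p$.
\end{proof}

We do not decide the borderline case $\max_jm_j/p_j'=1$. For general exponents there is also a gap between \eqref{star} and the necessary condition $\max_jm_j/p_j'\le1$. All our sub- and supersolutions are bounded, whereas \cite[Theorem 2.7]{NPV} admits unbounded ones.

\section{Preliminaries}\label{s:pre}
Let $H_\delta(s)=\min\{s_+/\delta,1\}$ and $G_\delta(s)=\int_0^sH_\delta$. The constants $c,C>0$ may change from line to line.

\subsection{Convex functions of two solutions}
\begin{lem}\label{l:ent}
Let $u,v\in C([0,T];L^1(\Omega))$ take values in a compact interval $I$, and suppose that
\[
\partial_tu-\dv P\le f_u,\qquad\partial_tv-\dv S\ge f_v,\qquad P_j,S_j\in L^{p_j'}(\Omega_T),\quad f_u,f_v\in L^1(\Omega_T).
\]
Let $E(x,t,r,s)$ be bounded, measurable, and convex and $C^1$ in $(r,s)\in I^2$ with bounded gradient. Let $E$ be absolutely continuous in $t$, with $\partial_tE$ continuous in $(r,s)$ and dominated by a function in $L^1(\Omega_T)$. If $\phi:=E_r(\cdot,u,v)$ and $\psi:=-E_s(\cdot,u,v)$ are non-negative elements of $W_0$, then for $0\le t_1<t_2\le T$,
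\[
\Big[\int_\Omega E(\cdot,u,v)\Big]_{t_1}^{t_2}+\int_{t_1}^{t_2}\!\!\int_\Omega(P\cdot\nabla\phi-S\cdot\nabla\psi)\le\int_{t_1}^{t_2}\!\!\int_\Omega\big(f_u\phi-f_v\psi+(\partial_tE)(\cdot,u,v)\big).
\]
If $u$ satisfies its inequality with equality, $\phi$ may change sign.
\end{lem}

\begin{proof}
Let $0<h<t_1$. Average the two inequalities over $(t-h,t)$ and test them on $\Omega\times(t_1,t_2)$ with $\phi$ and $\psi$. This is allowed, since $\phi$ and $\psi$ are limits, in $W$ and a.e., of uniformly bounded smooth test functions. With $U=(u,v)$, convexity gives
\begin{multline*}
E(t,U(t))-E(t-h,U(t-h))\le\phi(t)\big(u(t)-u(t-h)\big)-\psi(t)\big(v(t)-v(t-h)\big)\\
+\int_{t-h}^t\partial_tE(\tau,U(t-h))\,d\tau .
\end{multline*}
Divide by $h$, integrate and let $h\to0$. The case $t_1=0$ follows by continuity.
\end{proof}

We also use the lemma for a single function, with $E$ independent of $s$.

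\begin{lem}\label{l:trunc}
If $u$ is a subsolution with right-hand side $f$ and $\kappa>0$, then $u\vee\kappa$ is a subsolution with right-hand side $f\chi_{\{u>\kappa\}}$.
\end{lem}

\begin{proof}
Take $E=\zeta\, G_\delta(r-\kappa)$ with $0\le\zeta\in C_0^\infty(\Omega_T)$. Discard the term $\zeta H_\delta'(u-\kappa)A[u]\cdot\nabla u\ge0$ and let $\delta\to0$.
\end{proof}

\subsection{Comparison under positivity}
Put $\mathcal M(\xi,\eta)=\sum_j(\xi_j\pw{p_j-1}-\eta_j\pw{p_j-1})(\xi_j-\eta_j)$. This is positive for $\xi\ne\eta$.

\begin{lem}\label{l:kato}
Let $u\ge\kappa>0$ be a subsolution, $v$ a supersolution, $z=u-v$ and $0<\delta\le\kappa/2$. Let $\zeta=\zeta(x)\ge0$ be Lipschitz with $\zeta H_\delta(z)\in W_0$. Then, with integrals taken over $\Omega\times(t_1,t_2)$,
\begin{multline*}
\Big[\int_\Omega\zeta G_\delta(z)\Big]_{t_1}^{t_2}+\frac c\delta\iint_{\{0<z<\delta\}}\zeta\mathcal M(\nabla u,\nabla v)
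\le C\sum_j\iint_{\{0<z<\delta\}}\zeta|\partial_jv|^{p_j-1}|\partial_jz|\\
+\iint H_\delta(z)\big(\zeta(f_u-f_v)-(A[u]-A[v])\cdot\nabla\zeta\big).
\end{multline*}
The constants depend only on $\kappa$, $\Lambda$, the exponents and an upper bound $K$ for $u$ and $v$.
\end{lem}

\begin{proof}
Take $E=\zeta G_\delta(r-s)$ in Lemma \ref{l:ent}. On $\{0<z<\delta\}$ both functions take values in $[\kappa/2,K]$. There $A_j[u]=\ell_j(x,t,u)(\partial_ju)\pw{p_j-1}$, where $\ell_j=a_j\,(m_ju^{m_j-1})^{p_j-1}$ is bounded below and Lipschitz in $u$. Hence on this set
\[
(A[u]-A[v])\cdot\nabla z\ge c\,\mathcal M(\nabla u,\nabla v)-C\delta\sum_j|\partial_jv|^{p_j-1}|\partial_jz|.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:pos}]
Let $2\delta\le\kappa\le\varepsilon$. The function $H_\delta(u\vee\kappa-v)=H_\delta(u\vee\kappa-v\vee\frac\kappa2)$ lies in $W$. It is at most
\[
\delta^{-1}\big[(u\vee\tfrac\kappa2-v\vee\tfrac\kappa2)_++(\varepsilon-v\vee\tfrac\kappa2)_+\big],
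\]
so it lies in $W_0$ by \eqref{ideal}. By Lemma \ref{l:trunc} we may apply Lemma \ref{l:kato} to $u\vee\kappa$ and $v$ with $\zeta=1$. As $\delta\to0$, the first term on the right vanishes by dominated convergence. Then let $\kappa\to0$.
\end{proof}

\section{Existence of solutions}\label{s:ex}
\subsection{A priori estimates}
Put $K_0=1+\max\{\|u_0\|_\infty,\|g\|_\infty\}$.

\begin{lem}\label{l:en}
Let $u$ solve the Cauchy--Dirichlet problem, let $u,g\le K$, and assume $(G_\beta)$ with $\beta\le m$. Then
\[
\cE_\beta(u)\le C\Big(|\Omega|+\|f\|_1+\|\partial_tg^\beta\|_1+\sum_j\|\partial_jg^\beta\|_{p_j}^{p_j}\Big),
\]
where $C$ depends only on $K$, $\beta$, $\Lambda$ and the exponents. Moreover $\sum_j\|\partial_ju^{m_j}\|_{p_j}^{p_j}\le C\cE_\beta(u)$.
\end{lem}

\begin{proof}
The last claim holds because $\beta\le m_j$. For the first, take $E=\int_0^r(s\vee\kappa)^\beta ds-r(g\vee\kappa)^\beta$ in Lemma \ref{l:ent}. Then $\phi=(u\vee\kappa)^\beta-(g\vee\kappa)^\beta\in W_0$ by \eqref{ideal}. Letting $\kappa\to0$ gives
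\[
c\,\cE_\beta(u)\le C\big(|\Omega|+\|f\|_1+\|\partial_tg^\beta\|_1\big)+\sum_j\iint|A_j[u]|\,|\partial_jg^\beta|<\infty .
\]
Young's inequality and the last claim complete the proof.
\end{proof}

\begin{lem}\label{l:bd}
The solutions to the Cauchy--Dirichlet problem have a bound which depends only on $N$, $\Lambda$, $\sigma$, $|\Omega_T|$, the exponents, and upper bounds for $K_0$ and $\|f\|_\sigma$.
\end{lem}

\begin{proof}
Put $\ell=\bar p(1+2/N)$ and $s=1+\bar p/N<\ell$. We first recall the anisotropic interpolation inequality. For $w\in C_0^\infty(\R^N)$ and $e_j=1+\ell/p_j'$ we have
\[
|w|^{e_j}\le e_j\int_\R|w|^{e_j-1}|\partial_jw|\,dx_j,\qquad\sum_je_j=N\ell-2 .
\]
The inequalities of H\"older and Loomis--Whitney give
\[
\int|w|^\ell\le\Big(\int w^2\Big)^{\frac1N}\Big(\int|w|^{\frac{N\ell-2}{N-1}}\Big)^{\frac{N-1}N}\le C\Big(\int w^2\Big)^{\frac1N}\prod_j\Big(\|\partial_jw\|_{p_j}\|w\|_\ell^{\ell/p_j'}\Big)^{\frac1N}.
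\]
For $N=1$ the middle factor is $\sup|w|^{\ell-2}$. By Young's inequality and approximation,
\begin{equation}\label{emb}
\iint|w|^\ell\le C\Big(\sup_t\int_\Omega w^2\Big)^{\bar p/N}\sum_j\iint|\partial_jw|^{p_j}\qquad\text{for }w\in W_0\cap L^\infty .
\end{equation}

Let $\mu=\min\{m,1\}$, $k\ge K_0$ and $w=(u^\mu-k)_+\in W_0$. In Lemma \ref{l:ent} take $E=\int_0^r(\tau^\mu-k)_+d\tau$, which is at least $\frac12(r^\mu-k)_+^2$. Since $u\ge1$ where $w>0$, and $\mu\le m_j$, we obtain
\[
\sup_t\int_\Omega w^2+\sum_j\iint|\partial_jw|^{p_j}\le C\iint fw .
\]
Let $Y(k)=|\{u^\mu>k\}|$. Note that $1/\sigma<1-1/s<1-1/\ell$. So \eqref{emb} and H\"older's inequality give $\|w\|_\ell^{\ell-s}\le CY(k)^{s(1-1/\sigma-1/\ell)}$. Therefore
\[
Y(k')\le C(k'-k)^{-\ell}\,Y(k)^b\quad\text{for }k'>k,\qquad b=\frac{s(\ell-\ell/\sigma-1)}{\ell-s}>1 .
\]
By Stampacchia's lemma \cite[Chapter II, Lemma B.1]{KS}, $Y$ vanishes at a level which depends only on $C$, $\ell$, $b$, $K_0$ and $|\Omega_T|$.
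\end{proof}

\subsection{Pointwise convergence of the gradients}
The next argument is local and stays away from the level $u=0$. This is why no gradient of $u^m$ is needed.

\begin{lem}\label{l:cpt}
Let $(u_k)$ be a monotone sequence of solutions with right-hand sides $f_k\to f$ in $L^1(\Omega_T)$. Suppose that $\|u_k\|_\infty$ and $\|\partial_ju_k^{m_j}\|_{p_j}$ are bounded. Then $u_k$ converges in $C([0,T];L^1(\Omega))$ to a solution $u$ with right-hand side $f$. Moreover $u_k\vee\kappa\to u\vee\kappa$ weakly in $W$ for every $\kappa>0$.
\end{lem}

\begin{proof}
Let $0\le\zeta\in C_0^\infty(\Omega)$. By the equation, the functions $t\mapsto\int\zeta u_k$ are equicontinuous. They form a bounded monotone sequence, so they converge uniformly. Since $u_k-u_l$ has a sign and is uniformly bounded, $(u_k)$ converges in $C([0,T];L^1(\Omega))$. The limit $u$ lies in $\cV$. The weak convergence of $\partial_ju_k^{m_j}$ and of $u_k\vee\kappa$ follows from the bounds.

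It remains to show that $\partial_ju_k^{m_j}$ converges in measure. Then $A[u_k]\to A[u]$ in $L^1$, and we can pass to the limit in the equation.

Label any two indices so that $u_k\ge u_l$, and apply Lemma \ref{l:kato} to $u_k\vee\kappa$ and $u_l$. Since $\nabla u_k=\nabla u_l$ a.e.\ on $\{u_k=u_l\}$, we get
\[
\iint_{\{u_l>\kappa,\ u_k-u_l<\delta\}}\zeta\,\mathcal M(\nabla u_k,\nabla u_l)\le C(\kappa,\zeta)\,\delta .
\]
The part of $\{u>2\kappa\}$ outside the domain of integration has measure tending to zero as $k,l\to\infty$. The gradients are bounded in $L^1$ on that domain, and $\mathcal M$ has a positive minimum on compact sets off the diagonal. Since $\delta$, $\kappa$ and $\zeta$ are arbitrary, $(\nabla u_k)$ is a Cauchy sequence in measure on $\{u>0\}$. Hence so is $(\partial_ju_k^{m_j})$.

Next let $\kappa'<\kappa\le1$, and use Lemma \ref{l:ent} with $\phi=\zeta\min\{u_k\vee\kappa',\kappa\}^m$. Letting $\kappa'\to0$ and using $m\le m_j$, we find
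\[
\iint_{\{u_k<\kappa\}}\zeta\,|\partial_ju_k^{m_j}|^{p_j}\le C(\zeta)\,\kappa^m .
\]
Thus $\partial_ju_k^{m_j}\to0$ in measure on $\{u=0\}$.
\end{proof}

\subsection{Proof of Theorem \ref{t:ex}}
We use two known facts about the case $m_j\equiv1$, with coefficients as in \eqref{coef}. Let the data be non-negative, with $u_0\in L^2$, $f\in L^\infty$, $g\in W\cap L^2$ and $\partial_tg\in L^2$. Then there is a solution $u\in W\cap C([0,T];L^2(\Omega))$ with $u(0)=u_0$ and $u-g\in W_0$, see \cite[Theorem 2.5]{Ve} and \cite[Theorem B.1]{NPV}. Such solutions are ordered if their data are ordered \cite[Theorem 3.13]{NPV}.

For $k,l\in\mathbb N$ let $\Theta$ be the truncation to $[1/k,K_0+lT]$. Apply these facts to the coefficients $a_j(x,t,u)(m_j\Theta(u)^{m_j-1})^{p_j-1}$ and the data $u_0\vee\frac1k$, $g\vee\frac1k$, $\min\{f,l\}$. The resulting function satisfies $1/k\le u_{k,l}\le K_0+lt$. So the truncation is inactive, and $u_{k,l}$ solves \eqref{eq} with these data.

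By Theorem \ref{t:pos}, $u_{k,l}$ increases with $l$ and decreases with $k$. Lemmas \ref{l:bd} and \ref{l:en} bound $\|u_{k,l}\|_\infty$ and $\cE_m(u_{k,l})$ independently of $k$ and $l$. We apply Lemma \ref{l:cpt} twice. As $l\to\infty$ we obtain solutions
\begin{equation}\label{uk}
u_k\ge1/k\quad\text{with data }u_0\vee\tfrac1k,\ \ g\vee\tfrac1k,\ \ f .
\end{equation}
As $k\to\infty$ they decrease to a solution $\overline u$ with data $u_0,g,f$. The lateral condition passes to both limits because $W_0$ is weakly closed in $W$. Any other solution lies below each $u_k$ by Theorem \ref{t:pos}, and hence below $\overline u$. The last assertion is Lemma \ref{l:en}.\qed

\section{Comparison principle without positivity}\label{s:comp}
We show that $\int(u^\theta-v^\theta)_+^q\,dx$ cannot increase for suitable $\theta<1<q$. The sign comes from the following inequality.

\begin{lem}\label{l:alg}
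Let $p>1$ and $0<\lambda<1$, and suppose that $|\rho-1|\le\lambda p$ and $|\rho-p+1|\le(1-\lambda)p$. Then for $t>0$ and $\xi,\eta\ge0$,
\[
t^\rho\xi^{p-1}\eta+t\,\eta^{p-1}\xi\le t^\rho(\lambda t+1-\lambda)\,\xi^p+\big(\lambda+(1-\lambda)t\big)\eta^p .
\]
\end{lem}

\begin{proof}
Put $x=\frac{\lambda p+\rho-1}{2(p-1)}$ and $y=\frac{\lambda p-\rho+1}2$. The hypotheses say that $x,y\in[0,1]$. Also $x(p-1)=y+\rho-1$ and $x/p'+y/p=\lambda$. Young's inequality gives
\[
t^\rho\xi^{p-1}\eta\le\frac{t^{\rho+x}}{p'}\xi^p+\frac{t^{1-y}}p\eta^p,\qquad t\,\eta^{p-1}\xi\le\frac{t^{1-x}}{p'}\eta^p+\frac{t^{\rho+y}}p\xi^p .
\]
Add these and use $t^e\le et+1-e$ for $e\in[0,1]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:comp}]
\emph{Step 1: parameters.} By \eqref{star} and continuity there are $\lambda,\theta\in(0,1)$ such that, for every $j$, the numbers $p_j$ and $\rho_j:=1+(\gamma_j-1)/\theta$ satisfy the hypotheses of Lemma \ref{l:alg}. These hypotheses imply $0\le\rho_j\le p_j$, that is,
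\begin{equation}\label{rng}
\gamma_j\ge1-\theta,\qquad\frac{p_j-\gamma_j}{p_j-1}\ge1-\theta .
\end{equation}
Set
\[
q=1+\frac{1-\theta}{\theta(1-\lambda)},\qquad\beta_0=\theta q-1=\frac{(1-\theta)\lambda}{1-\lambda},\qquad\beta_*=\min\big\{m,\ \beta_0,\ \min_j(p_j-\gamma_j)\big\}.
\]
For equal exponents with $m\le1$ we have $p-\gamma\ge m$. We then get $\beta_0\ge m$, and so $\beta_*=m$, by choosing
\[
(\theta,\lambda)=\Big(1-\gamma,\frac1p\Big),\quad\Big(\frac12,\frac2{p+1}\Big),\quad\Big(\frac{\gamma-1}{p-1},\frac1{p'}\Big)
\]
for $\gamma<1$, $\gamma=1$ and $\gamma>1$, respectively.

The finiteness of $\cE_{\beta_*}$ gives $u,v\in W$, and hence $(u-v)_+\in W_0$. It also gives
\[
\Xi:=u^{\beta_0-1}A[u]\cdot\nabla u+v^{\beta_0-1}A[v]\cdot\nabla v\in L^1(\Omega_T).
\]

\emph{Step 2: regularization.} Fix $a>0$ with $a\le(1-\theta)\min\{p_j-1,1/(p_j-1)\}$ for all $j$. For $\kappa\in(0,1)$ define $h$ and $F$ by $h(0)=0$, $F=0$ on $(-\infty,0]$, and, for $D>0$,
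\[
h'(s)=\theta(s^a+\kappa)^{-\frac{1-\theta}a},\qquad F'(D)=\begin{cases}q\big((D+\kappa)^{q-1}-\kappa^{q-1}\big),&q<2,\\ qD^{q-1},&q\ge2.\end{cases}
\]
Then $h$ is concave, $h(s)\le s^\theta$ and $s|h''(s)|\le h'(s)\le s^{\theta-1}$. Uniformly in $\kappa$ we have
\begin{equation}\label{F}
F'(D)\le qD^{q-1},\qquad (q-1)F'(D)\le DF''(D)\le CF'(D).
\end{equation}

We claim that $E(r,s)=F(h(r)-h(s))$ is convex. It is $C^1$ and vanishes for $r\le s$. For $r>s>0$ we have $E_{ss}>0$. The Hessian determinant is non-negative exactly when $\varrho(r)-\varrho(s)\ge F'/F''$, where $\varrho=(h')^2/|h''|$. Now $\varrho(s)=h'(s)(s+\kappa s^{1-a})/(1-\theta)$, so that
\[
\varrho'\ge\frac{\theta}{1-\theta}\,h'\ge\frac{h'}{q-1}.
\]
The claim follows from \eqref{F}.

Apply Lemma \ref{l:ent} to $E(r+\epsilon,s+\epsilon)$. The test functions lie in $W$ and are at most $C(u-v)_+$, so they are admissible. The source term is non-positive because $h'$ decreases and $0\le f_u\le f_v$. The elliptic term is the integral over $\{u>v\}$ of $\sum_ja_jm_j^{p_j-1}\cD_j$. To write down $\cD_j$, drop the index $j$ and put $b=\gamma-p+1$, $\xi=\partial_ju$, $\eta=\partial_jv$, $P=u^b\xi\pw{p-1}$ and $S=v^b\eta\pw{p-1}$. For $\epsilon=0$ and $D=h(u)-h(v)$,
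\begin{equation}\label{D}
\cD_j=F''(D)\big(h'(u)P-h'(v)S\big)\big(h'(u)\xi-h'(v)\eta\big)-F'(D)|h''(u)|P\xi+F'(D)|h''(v)|S\eta .
\end{equation}
For $\epsilon>0$ the arguments of $h$, $h'$ and $h''$ are shifted by $\epsilon$. Terms containing $S$ or $\eta$ vanish on $\{v=0\}$.

For fixed $\kappa$, the first two terms are dominated by $C(|P|+|S|)(|\xi|+|\eta|)\in L^1$. Here we use $F'(D)\le Cu$ and $|h''(u+\epsilon)|\le Cu^{a-1}$. The third term is non-negative. By Fatou's lemma we may let $\epsilon\to0$, and for every $\tau\in(0,T]$ we obtain
\begin{equation}\label{lyap}
\int_\Omega E(u,v)(\tau)+\sum_j\iint_{\Omega_\tau\cap\{u>v\}}a_jm_j^{p_j-1}\cD_j\le0 .
\end{equation}

\emph{Step 3: we have $\cD_j\ge-C\,\Xi$, uniformly in $\kappa$.} Since $h'(u)(u-v)\le D\le u^\theta$, \eqref{F} gives
\begin{equation}\label{F2}
F'(D)\,u^{\theta-1}\le Cu^{\beta_0},\qquad F''(D)\,h'(u)(u-v)\le CF'(D).
\end{equation}
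So the second term in \eqref{D} is at least $-C\,\Xi$. On $\{v=0\}$ we have $\cD_j=E_{rr}P\xi\ge0$.

Let $u/2\le v<u$. Then $h'(v)/h'(u)$ and $(v/u)^b$ are $1+O((u-v)/u)$. By monotonicity and \eqref{F2}, the first term in \eqref{D} is at least
\[
-CF''(D)\,h'(u)^2u^{b-1}(u-v)\big(|\xi|^p+|\eta|^p\big)\ge-C\,\Xi .
\]

Let $0<v<u/2$, and put $\omega=v^a/(v^a+\kappa)\le1$. By \eqref{F2}, the first and third terms together are at least
\[
F'(D)h'(v)\Big[(1-\theta)\,\omega v^{b-1}|\eta|^p-Cu^{b-1}|\xi|^{p-1}|\eta|-Cu^{-1}v^b|\eta|^{p-1}|\xi|\Big].
\]
By Young's inequality this is at least
\[
-CF'(D)h'(v)\,u^{b-1}|\xi|^p\Big[\omega^{-\frac1{p-1}}(v/u)^{\frac{p-\gamma}{p-1}}+\omega^{1-p}(v/u)^\gamma\Big].
\]
We have $h'(v)=\theta v^{\theta-1}\omega^{(1-\theta)/a}$. By \eqref{rng} and the choice of $a$, the product of $h'(v)$ and the last bracket is at most $2u^{\theta-1}$. So \eqref{F2} again gives the lower bound $-C\,\Xi$.

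\emph{Step 4: the limit $\kappa\to0$.} On $\{u>v>0\}$, $\cD_j$ converges to the expression \eqref{D} with $h(s)=s^\theta$ and $F(D)=D^q$. Put $t=(u/v)^\theta$, $\hat\xi=\xi/u$ and $\hat\eta=\eta/v$. Since $\theta\rho=\theta+\gamma-1$ and $\frac{1-\theta}{\theta(q-1)}=1-\lambda$, the limit equals
\[
\theta^2F''(D)\,v^{\theta(\rho+1)}\Big[\big(t^\rho\hat\xi\pw{p-1}-\hat\eta\pw{p-1}\big)(t\hat\xi-\hat\eta)-(1-\lambda)(t-1)\big(t^\rho|\hat\xi|^p-|\hat\eta|^p\big)\Big].
\]
This is non-negative by Lemma \ref{l:alg}. Fatou's lemma and \eqref{lyap} give $\int_\Omega(u^\theta-v^\theta)_+^q(\tau)\le0$.
\end{proof}

\section{Non-uniqueness}\label{s:non}
In this section $N\ge2$ and, after relabelling, $m_1>p_1'$. Rescaling the variables $x_j$ and $t$ multiplies the coefficients and $f$ by constants. So it suffices to prove Theorem \ref{t:non} for one box $\Omega$ and one $T$.

We construct travelling layers in the coefficients across which a profile of amplitude $\rho$ carries a mean flux roughly proportional to $\rho^{p_1'-m_1}$. The larger profile then carries the smaller flux. Throughout, $\rho\in\{1,2\}$.

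\subsection{A cell problem}
\begin{lem}\label{l:cell}
There are $\nu>0$, positive $2$-periodic step functions $\alpha_1,\alpha_2$, numbers $\omega_\rho$ and $2$-periodic Lipschitz functions $y_\rho$ such that
\[
J_\rho:=\rho^{\gamma_1}\alpha_1(1+y_\rho')\pw{p_1-1},\qquad K_\rho:=\rho^{\gamma_2}\alpha_2(\omega_\rho-y_\rho')\pw{p_2-1}
\]
have the following properties. We have $J_\rho-K_\rho=-\nu\rho\,y_\rho$, the mean of $K_\rho$ is zero, and the means $F_\rho$ of $J_\rho$ satisfy $F_1>F_2>0$.
\end{lem}

\begin{proof}
Let $(\alpha_1,\alpha_2)=(1,\mu)$ on $(0,1)$ and $(\alpha_1,\alpha_2)=(\mu,1/\mu)$ on $(1,2)$, where $\mu>0$. As a function of $y'$, the quantity $J-K$ is an increasing homeomorphism of $\R$. So on each of the two intervals the equation $J-K=-\nu\rho y$ reads $y'=\Gamma(\omega,y)$, with $\Gamma$ continuous and decreasing in $y$. The forward initial value problem therefore has a unique solution on $[0,2]$, which depends continuously on the data and on $\Gamma$.

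As $\mu\to0$, the equation converges locally uniformly to
\[
y'=-1-(\nu\rho^{1-\gamma_1}y)\pw{p_1'-1}\ \text{ on }(0,1),\qquad y'=\omega\ \text{ on }(1,2).
\]
In the limit $(J,K)=(-\nu\rho y,0)$ on $(0,1)$ and $(J,K)=(0,\nu\rho y)$ on $(1,2)$. Let $S$ be the continuous non-decreasing map $y(0)\mapsto y(1)$ of the limit equation. Write $y_0=y(0)$. The map $(y_0,\omega)\mapsto\big(y(2)-y_0,\int_0^2K\big)$ converges locally uniformly to
\[
(y_0,\omega)\mapsto\big(S(y_0)+\omega-y_0,\ \nu\rho\,(S(y_0)+\omega/2)\big).
\]
Up to an invertible linear map, this is the homeomorphism $(y_0,\omega)\mapsto(y_0+S(y_0),\,\omega+S(y_0)-y_0)$ of $\R^2$. By Brouwer degree, for small $\mu$ the first map has zeros, and they can be chosen to converge to the zero of the limit map. They give periodic solutions for which $K$ has mean zero.

The limit solution satisfies $y(1)=-y(0)$, and hence $\int_0^1Jy'=-\nu\rho\int_0^1yy'=0$. Therefore
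\[
\lim_{\mu\to0}2F_\rho=\int_0^1J\,(1+y')=\nu^{p_1'}\rho^{p_1'-m_1}\int_0^1|y|^{p_1'} .
\]
As $\nu\to0$, the limit solution tends to $\frac12-s$ uniformly on $[0,1]$, for both values of $\rho$. Since $2^{p_1'-m_1}<1$, it suffices to take first $\nu$ and then $\mu$ small.
\end{proof}

\subsection{Two approximate solutions}
Let $T,L\ge1$ and $h\in(0,1)$. Put
\[
\Omega=(0,2+2h)\times(-L,L)^{N-1},\qquad d(x)=\min\{x_1,2+2h-x_1\},\qquad M=\{x\in\Omega:d>1\}.
\]
Define continuous functions $U_\rho$ on $[0,1+h]$ by
\[
U_\rho(s)=\rho^{m_1}s\quad(s\le1),\qquad U_\rho'(s)^{p_1-1}=F_\rho\,\frac{1+h-s}h\quad(s>1).
\]
Set $V_\rho=U_\rho(d)^{1/m_1}$ and $f_\rho=F_\rho h^{-1}\chi_M$. We fix $h$ so small that $V_2\ge V_1+\frac12$ in $M$. From now on $c$ and $C$ depend only on $N$, $h$, the exponents and the objects in Lemma \ref{l:cell}, and $C_T$ may also depend on $T$. Let $D_n=\{2^{-n-1}<d<2^{-n}\}\times(0,T)$ for $n\ge0$.

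\begin{lem}\label{l:app}
Let $(\tau_n)$ be positive numbers. There are coefficients $a_j(x,t)$, with values among $1$ and the values of $\alpha_1,\alpha_2$, functions $v_\rho$, Lipschitz on $\{d>d_0\}$ for every $d_0>0$, and vector fields $R_\rho$, such that
\begin{enumerate}
\item[(i)] $V_\rho/2\le v_\rho\le2V_\rho$, and in $M$ we have $v_\rho=V_\rho$ and $R_\rho=0$;
\item[(ii)] $|\partial_jv_\rho^{m_j}|^{p_j}\le Cv_\rho^{m_j}/d$ for every $j$;
\item[(iii)] $\partial_tv_\rho-\dv(A[v_\rho]+R_\rho)=f_\rho$ in $\Omega_T$, and $\|R_{\rho,j}\|_{L^{p_j'}(D_n)}\le\tau_n$ for all $j$ and $n$.
\end{enumerate}
\end{lem}

\begin{proof}
We take $a_j=1$ in $M$, and $a_j=1$ everywhere for $j\ge3$. Nothing will depend on $x_3,\dots,x_N$. We work in $\{x_1<1\}$ and reflect afterwards.

Divide $(2^{-n-1},2^{-n})$ into finitely many short intervals. For one such interval $I$, with left endpoint $X$, define $b$ and $\kappa>0$ by
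\[
b=\tfrac1{m_1}X^{1/m_1-1},\qquad\kappa^{p_2}\big(m_2X^{(m_2-1)/m_1}b\big)^{p_2-1}=1 .
\]
Choose $\chi_0\in C_0^\infty(I;[0,1])$ equal to $1$ on most of $I$. Divide $(-L,L)$ into intervals $I'$ of equal small length $\epsilon'$, with alternating signs $e=\pm1$. Let $Z(x_2)$ be the zigzag function with $Z'=e$ and $0\le Z\le\epsilon'$. In each rectangle $I\times I'$ choose $\chi\in C_0^\infty(I\times I';[0,1])$ equal to $1$ on most of it.

We omit the index $\rho$ on the objects of Lemma \ref{l:cell}. Let $\Phi$ and $\Psi$ be periodic primitives of $J-K-F$ and $K$; both of these have mean zero. Note that $\Phi''=-\nu\rho y'$. For small $\epsilon>0$ define in $I\times I'$
\begin{gather*}
s=\frac{x_1-e\kappa x_2}\epsilon-\frac{\nu t}{b\epsilon^2},\qquad a_1=\alpha_1(s),\qquad a_2=\alpha_2(s),\\
v_\rho=V_\rho+\rho\,\omega\, b\kappa\,\chi_0Z-\frac{b\epsilon^2}\nu\,\partial_1\big(\chi\Phi(s)\big),\\
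\mathcal J=\big(F+\chi\Phi'(s),\,0\big)+\frac{e\epsilon}\kappa\,(-\partial_2,\partial_1)\big(\chi\Psi(s)\big).
\end{gather*}
The coefficients do not depend on $\rho$. We have $\partial_tv_\rho=\partial_1(\chi\Phi'(s))=\dv\mathcal J$ exactly. Near the sides of the rectangles $\mathcal J=(F,0)$, which matches the flux of $V_\rho$ in $M$ at $x_1=1$. So the equation in (iii) holds with $R_\rho=\mathcal J-A[v_\rho]$.

Differentiating, we find
\begin{gather*}
\partial_1v_\rho=\partial_1V_\rho+\rho b\chi y'+O(\epsilon')+O(\epsilon),\qquad\partial_2v_\rho=\rho b\,e\kappa\,(\omega\chi_0-\chi y')+O(\epsilon),\\
\mathcal J=\big(F+\chi(J-F),\ \chi eK/\kappa\big)+O(\epsilon),\qquad v_\rho=V_\rho+O(\epsilon')+O(\epsilon).
\end{gather*}
We make the choices in the order $I,\chi_0,\epsilon',\chi,\epsilon$. Each $O$-term then depends only on earlier choices, and can be made as small as we like. This gives (i), and also $|\partial_1v_\rho|\le Cb$ and $|\partial_2v_\rho|\le Cb\kappa$. By the definition of $b$ and $\kappa$, these bounds imply (ii).

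It follows that $R_\rho$ is bounded on $D_n$ independently of the choices. On the set $\{\chi=\chi_0=1\}$, the quantities $v_\rho$ and $\partial_1V_\rho$ are uniformly close to $\rho X^{1/m_1}$ and $\rho b$ when $I$ is short. Hence $A[v_\rho]$ is uniformly close there to $(J,eK/\kappa)$, and $R_\rho$ is uniformly small. The rest of $D_n$ has arbitrarily small measure, so the estimate in (iii) can be achieved.
\end{proof}

Since $v_\rho$ is comparable to $d^{1/m_1}$, property (ii) gives $v_\rho\in\cV$ and $\|A[v_\rho]\|_1\le CT|\Omega|$.

\subsection{Proof of Theorem \ref{t:non}}
We use the coefficients of Lemma \ref{l:app} and the data $u_0=0$, $g=0$, $f=f_1$. The parameters $T$, $L$ and $(\tau_n)$ are chosen below.

\emph{Step 1: two candidates.} The first is the maximal solution $\overline u=\lim u_k$, with $u_k$ as in \eqref{uk}. For the second, let $w_i$ be the maximal solution in $\Omega_i=\{x\in\Omega:d>1/i\}$ with zero initial and lateral data and source $f$.

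All these functions are at most $1+t\|f\|_\infty$ by Theorem \ref{t:pos}. So Lemma \ref{l:en} gives, on the respective domains,
\begin{equation}\label{unif}
\sum_j\|\partial_jw^{m_j}\|_{p_j}^{p_j}\le C_T|\Omega|\qquad\text{for }w=u_k\text{ and }w=w_i .
\end{equation}
This bound does not depend on $(\tau_n)$.

By Theorem \ref{t:pos} in $\Omega_i$, the function $w_i$ lies below the positive approximations of $w_{i+1}$. Hence $w_i\le w_{i+1}$. Lemma \ref{l:cpt}, applied in each $\Omega_i$, and the uniform bounds show that $\underline u:=\lim w_i$ is a solution in $\Omega_T$ with $\underline u(0)=0$. For each $\kappa>0$, the functions $(w_i-\kappa)_+$, extended by zero, form a bounded sequence in $W_0$. So $\underline u=0$ on $\Sigma$, and $\underline u$ solves the same problem as $\overline u$.

\emph{Step 2: approximate comparison.} Let $\delta(x)=\delta_0d(x)$ with $\delta_0$ small. Let $w$ be one of the functions in \eqref{unif}, and put $v=v_\rho$, $z=\pm(w-v)$ and $\psi=H_{\delta(x)}(z)$. We claim that, given $T$, $L$ and $\varepsilon\in(0,1)$, we can choose $\delta_0$ and then $(\tau_n)$ so that
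\begin{equation}\label{err}
\iint\Big(\pm\big(A[w]-A[v]-R_\rho\big)\cdot\nabla\psi\Big)_-\le\varepsilon
\end{equation}
for all such $w$ and $\rho$ and both signs.

Put $\vartheta=\delta_0d^{1-1/m_1}$, which is comparable to $\delta/v$, and $B_j=(v^{m_j}/d)^{1/p_j}$. The gradient of $\psi$ vanishes a.e.\ outside $\{0<z<\delta\}$, and on this set $w/v=1+O(\vartheta)$. With $\xi=\partial_jv^{m_j}$ and $\eta=\partial_jw^{m_j}$ we have there
\[
\partial_j\psi=\frac1\delta\Big(\partial_jz-\frac z\delta\,\partial_j\delta\Big)=\pm\frac{w^{1-m_j}}{m_j\delta}\,(\eta-\xi+r_j),\qquad|r_j|\le C\vartheta B_j .
\]
The bound on $r_j$ uses $|\xi|\le CB_j$. For $j=1$ it also uses $w^{m_1-1}|\partial_1\delta|\le C\vartheta$ and $B_1\ge c$.

The product $(\eta\pw{p_j-1}-\xi\pw{p_j-1})(\eta-\xi+r_j)$ is non-negative unless $|\eta-\xi|\le|r_j|$. In that case it is at least $-C\vartheta^{1+\varsigma}B_j^{p_j}$, where $\varsigma=\min\{1,\min_jp_j-1\}$. Since $w^{1-m_j}/\delta\le Cv^{-m_j}/\vartheta$, we obtain
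\[
\pm(A[w]-A[v])\cdot\nabla\psi\ge-C\vartheta^\varsigma/d=-C\delta_0^\varsigma\,d^{\,\varsigma(1-1/m_1)-1}.
\]
The last power of $d$ is integrable because $m_1>1$. So this term contributes at most $\varepsilon/2$ to \eqref{err} for small $\delta_0$. We also require $\delta\le\frac14$ and $\int_\Omega\delta\le\varepsilon$.

On $D_n$ we have $|\partial_j\psi|\le C(n,\delta_0)(1+|\partial_jw^{m_j}|)$. By \eqref{unif} and H\"older's inequality, $\iint|R_\rho\cdot\nabla\psi|\le\varepsilon/2$ if the $\tau_n$ are small enough. This proves \eqref{err}. We may also assume that $\sum_n\tau_n<\infty$ and $\|R_\rho\|_1\le\varepsilon$.

\emph{Step 3: $\underline u$ stays almost below $v_1$.} Apply Lemma \ref{l:ent} in $\Omega_i$ to $w_i$ and $v_1$, with $E=G_{\delta(x)}(r-s)$. The test function is admissible by \eqref{ideal}, because $v_1$ is bounded away from zero in $\Omega_i$. The two sources coincide and $w_i(0)=0$. By \eqref{err} and $z_+\le G_\delta(z)+\delta$, we obtain as $i\to\infty$
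\begin{equation}\label{low}
\int_\Omega(\underline u-v_1)_+(t)\,dx\le2\varepsilon\qquad\text{for all }t\in[0,T].
\end{equation}

\emph{Step 4: $\overline u$ does not.} Take $\zeta(x_2,\dots,x_N)\in C_0^\infty((-L,L)^{N-1};[0,1])$ with $|\nabla\zeta|\le C/L$ and $\int_M\zeta\ge c|\Omega|$. Apply Lemma \ref{l:ent} to $v_2$ and $u_k$, with $E=\zeta G_{\delta(x)}(r-s)$. Since $v_2<1/k\le u_k$ near $\{d=0\}$, the test function has compact support in space.

The initial term is at most $C|\Omega|$. By \eqref{unif}, the terms containing $\nabla\zeta$ are at most $C_T|\Omega|/L+C\varepsilon$. Using \eqref{err} and letting $k\to\infty$, we get
\[
\frac{F_1-F_2}h\iint_{M\times(0,T)}\zeta\,H_\delta(v_2-\overline u)\le C|\Omega|+\frac{C_T|\Omega|}L+C\varepsilon .
\]
In $M$ we have $v_2\ge v_1+\frac12$ and $\delta\le\frac14$. Hence $H_\delta(v_2-\overline u)\ge1-4(\overline u-v_1)_+$ there. If $\overline u=\underline u$, then \eqref{low} and $F_1>F_2$ yield
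\[
cT|\Omega|\le C|\Omega|+C_T|\Omega|/L+CT\varepsilon .
\]
This is false if we choose first $T$ large, then $L$ large, and then $\varepsilon$ small. With these choices $\overline u\ne\underline u$.\qed

\end{document}
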